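\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\def\ve{\varepsilon}
\def\ot{\otimes}
\def\la{\lambda}
\def\al{\alpha}
\def\sa{\mathsf a}
\def\ssb{\mathsf b}
\def\CW{\mathcal W}
\def\CM{\mathcal M}
\def\qed{\hfill $\square$}
\begin{document}
\hfill {\small 12/2026}
\begin{center}
{\Large\bf On exact quantum L--operators for two--dimensional\\[1mm]
lattice Toda models of all affine types}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We study the quantum lattice Toda model for an arbitrary affine Lie
algebra and an arbitrary irreducible finite--dimensional auxiliary
space. The RLL relation is solved in all orders in the lattice
parameter $\ve$. We deduce that an exact L--operator in the canonical
variables of the model exists if and only if the algebra is of type
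$A_r^{(1)}$. For all other types the third order equation is
unsolvable, whichever first order term of Toda form is chosen. One
auxiliary canonical pair per site removes the obstruction in every
type and gives an explicit L--operator polynomial in~$\ve$.
\end{abstract}

\section{Introduction}
\subsection{Continuous classical model}

Let $\mathfrak g$ be an affine Lie algebra, twisted or untwisted, with
Cartan matrix $(a_{ij})$, $i,j=0,\dots,r$. We realize its simple roots,
modulo the imaginary root, as vectors $\al_i$ of a Euclidean space
$\mathfrak h$. Thus $(\al_i,\al_j)=d_ia_{ij}$ with coprime positive
integers $d_i$, and there is a single linear relation
\begin{equation}\label{null}
 n_0\al_0+n_1\al_1+\dots+n_r\al_r=0
\end{equation}
with coprime positive integers $n_i$. The nodes are numbered so that
$n_0=1$. Then $\al_1,\dots,\al_r$ is a basis of the lattice $\Lambda$
generated by all the $\al_i$.

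The Toda field $\phi$ and its momentum $\pi$ take values in
$\mathfrak h$. The equation of motion,
\begin{equation*}
 (\partial_t^2-\partial_x^2)\,\phi=\frac{2m^2}{\beta}\sum_{i=0}^r
 \frac{\al_i}{d_i}\,e^{-2\beta(\al_i,\phi)},
\end{equation*}
is a zero curvature condition \cite{MOP} whose spatial component is
\begin{equation}\label{U}
 U(\la)=\beta\Pi+m\sum_{i=0}^r e^{-\beta(\al_i,\phi)}
 \bigl(\la e_i+\la^{-1}f_i\bigr).
\end{equation}
Here $e_i,f_i$ are the Chevalley generators in a finite--dimensional
representation, and $\Pi$ acts on vectors of weight $\nu$ as $(\nu,\pi)$.

\subsection{Quantum lattice model}

On a lattice with spacing $\ell$, variables at different sites commute.
At one site we have
\begin{equation*}
 [(\nu,\pi),(\gamma,\phi)]=-i\hbar\,(\nu,\gamma),\qquad
 \nu,\gamma\in\mathfrak h .
\end{equation*}
The continuous fields are recovered from $\pi=\ell\,\pi(x)$,
$\phi=\phi(x)$. Put $\ve=m\ell$, $q^t=e^{i\beta^2\hbar t}$ and
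$q_i=q^{d_i}$. We assume that $q$ is transcendental. For $i\neq j$
the quantum Serre polynomial, of degree $2-a_{ij}$, is
\begin{equation*}
 S_{ij}(x)=\sum_{k=0}^{1-a_{ij}}(-1)^k
 \begin{bmatrix}1-a_{ij}\\ k\end{bmatrix}_{q_i}
 x_i^{1-a_{ij}-k}\,x_j\,x_i^k .
\end{equation*}

The auxiliary space $V=\bigoplus_\nu V_\nu$ is any irreducible
finite--dimensional type 1 module of the quantum affine algebra with
$\dim V>1$. Its weights $\nu\in\mathfrak h$ lie in one coset of
$\Lambda$ and satisfy $(\nu,\al_i)\in d_i\mathbb Z$. Let $K_\gamma$ act
on $V_\nu$ as $q^{(\gamma,\nu)}$, and let $K_i=K_{\al_i}$. The matrices
$e_i,f_i$ shift weights by $\pm\al_i$ and obey
\begin{equation*}
 [e_i,f_j]=\delta_{ij}\,\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}},\qquad
 S_{ij}(e)=S_{ij}(f)=0 .
\end{equation*}
The trigonometric R--matrix is a nonzero weight preserving solution of
Jimbo's equations \cite{J},
\begin{equation}\label{Jim}
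 R(\la/\mu)\,\Delta(s)=\Delta'(s)\,R(\la/\mu),\qquad s=e_i,\,f_i,
\end{equation}
\begin{equation*}
 \Delta(e_i)=\la\,e_i\ot K_i^{-1}+\mu\,1\ot e_i,\qquad
 \Delta(f_i)=\la^{-1}f_i\ot1+\mu^{-1}K_i\ot f_i .
\end{equation*}
The prime exchanges the tensor factors together with $\la$ and $\mu$.
The universal R--matrix \cite{Dr} gives a power series solution of
(\ref{Jim}). The equations are linear, so we may take $R(z)$ to be a
polynomial with $R(0)\neq0$.

An exact L--operator of the model should have the classical limit
\begin{equation}\label{lim}
 L(\la)\big|_{\hbar=0}=1+\ell\,U(\la)+o(\ell)
\end{equation}
and should satisfy the RLL relation
\begin{equation}\label{RLL}
 R(\la/\mu)\,L_1(\la)L_2(\mu)=L_2(\mu)L_1(\la)\,R(\la/\mu).
\end{equation}

Jimbo \cite{J} solved (\ref{RLL}) to first order in $\ve$. For
$\mathfrak g=A_{N-1}^{(1)}$ and $V=\mathbb C^N$, Bytsko and Davydenkova
\cite{BD} found the general second order correction to his operator and
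proved that for $N\geq3$ it has no third order correction. On the other
hand, exact L--operators of type A are known in the light--cone approach.
Kashaev and Reshetikhin \cite{KR} built them from bidiagonal matrices.
Ridout and Teschner \cite{RT} and Meneghelli and Teschner \cite{MT}
derived such operators from the universal R--matrix and proposed this as
a general scheme.

We determine, for all $\mathfrak g$ and $V$, all solutions of
(\ref{RLL}) with zeroth order term $e^{\beta\Pi}$ (Proposition~1). Our
main result, Proposition~2, says that in the canonical variables the
third order obstruction can be avoided in type $A^{(1)}_r$ only, and it
classifies the ways of doing so. Proposition~3 gives exact L--operators
for the remaining types with one additional degree of freedom per site.

\section{Lattice quantum L--operator}
\subsection{First order}

Let $A$ be any unital associative algebra containing the operators
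$e^{\pm\beta(\nu,\pi)}$. We consider expansions
\begin{equation*}
 L(\la)=\sum_{k\ge0}\ve^kL^{(k)}(\la),\qquad L^{(0)}=e^{\beta\Pi},
 \qquad L^{(k)}(\la)\in\End V\ot A((\la)).
\end{equation*}
Thus $L^{(k)}$ may have a pole of any finite order at $\la=0$. We call
$L$ a {\em solution of order $n$} if (\ref{RLL}) holds over
$A_n=A[\ve]/(\ve^{n+1})$, and {\em exact} if it holds for all $n$.
An element $x\in A$ has {\em weight} $\gamma$ if
$L^{(0)}x=K_\gamma\,x\,L^{(0)}$. For example, $e^{-\beta(\gamma,\phi)}$
has weight~$\gamma$.

It will follow from Proposition~1 that every solution of order one has
\begin{equation}\label{L1}
 L^{(1)}(\la)=\sum_{i=0}^r\bigl(\la^{-1}y_if_i\,L^{(0)}
 +\la\,L^{(0)}x_ie_i\bigr)+L^{(1)}_0(\la),
\end{equation}
where $x_i,y_i\in A$ have weight $\al_i$ and $L_0^{(1)}$ preserves the
weight spaces. Jimbo's operator corresponds to $L_0^{(1)}=0$ and, up to
constant factors, to the mutually commuting elements
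\begin{equation}\label{xJ}
 x_i=y_i=e^{-\beta(\al_i,\,\phi+\pi/2)} .
\end{equation}
Since $\pi=O(\ell)$, condition (\ref{lim}) leaves the dependence of
$x_i,y_i$ on the momenta almost free. We shall allow it to be arbitrary.

In \cite{BD} one has $\mathfrak h=\mathbb R^N$, $e_a=e_{a,a+1}$,
$f_a=e_{a+1,a}$ with $a\in\mathbb Z/N$, and the spectral parameter is
attached to one node. The substitution $\la\to\la^N$ followed by
conjugation with ${\rm diag}(\la^{-a})$ turns that convention into ours.

\subsection{Higher orders}

Let $\mathbf f$ be the graded algebra with generators $\theta_i$ and
relations $S_{ij}(\theta)=0$. For $v=q^{\pm1}$, equip
$\mathbf f\ot\mathbf f$ with the twisted product in which
$(1\ot\theta_i)(\theta_j\ot1)=v^{(\al_i,\al_j)}\,\theta_j\ot\theta_i$.
Then $\theta_i\mapsto\theta_i\ot1+1\ot\theta_i$ extends to a
homomorphism $\delta_v$. There is a nondegenerate graded symmetric form
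on $\mathbf f$ such that $\langle1,1\rangle=1$,
$\langle\theta_i,\theta_j\rangle=\delta_{ij}$ and
$\langle s,s's''\rangle=\langle\delta_vs,s'\ot s''\rangle$
\cite[1.2.3, 33.1.5]{Lu}. Let $\{s\}$, $\{s^*\}$ be dual homogeneous
bases. For numerical matrices $\sa_i$ and elements $X_i\in\ve A_n$,
both satisfying the Serre relations, put
\begin{equation*}
 \Theta_v(\sa;X)=\sum_s s(\sa)\,s^*(X)=1+\sum_i\sa_iX_i+\dots,
\end{equation*}
\begin{equation*}
 \Theta^+(X)=\Theta_q(\la e;X),\qquad
 \Theta^-(Y)=\Theta_{1/q}(\la^{-1}f;Y).
\end{equation*}

\noindent{\bf Proposition 1}.\ {\em
The solutions of order $n$ are precisely the matrices
\begin{equation}\label{gen}
 L(\la)=c^-(\la)\,c^+(\la)\;\Theta^-(Y)\,D\,\Theta^+(X)
\end{equation}
with the following data.\\
{\em\bf a)} $D\equiv L^{(0)}\bmod\ve$ is independent of $\la$, preserves
the weight spaces and has commuting entries, and $D_1D_2$ commutes
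with $R(z)$.\\
{\em\bf b)} $X_i,Y_i\in\ve A_n$ satisfy $DX_iD^{-1}=K_iX_i$ and
$DY_iD^{-1}=K_iY_i$.\\
{\em\bf c)} $[X_i,Y_j]=0$ for all $i,j$, and $S_{ij}(X)=S_{ij}(Y)=0$ for
$i\neq j$.\\
{\em\bf d)} $c^+\in1+\ve\la A_n[[\la]]$ and
$c^-\in1+\ve\la^{-1}A_n[\la^{-1}]$ are scalar series. Their coefficients
commute with one another, with all $X_i,Y_i$, and with the entries
of~$D$.\\
The data are uniquely determined by $L$. Hence the same description,
with $\ve$--adic series, holds for exact solutions.}\\[2mm]
\indent
The proof occupies Sections A.1--A.4. It uses a Gauss decomposition, as
in the treatment of one--sided L--operators by Ding and Frenkel
\cite{DF}. The appearance of Serre relations as obstructions is familiar
from the recursive construction of universal R--matrices \cite{Fr}.\\[2mm]
{\bf Corollary}.\ {\em
If (\ref{L1}) extends to a solution of order $n$, then all those of the
relations
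\begin{equation}\label{crit}
 [x_i,y_j]=0,\qquad S_{ij}(x)=0,\qquad S_{ij}(y)=0
\end{equation}
which have degree at most $n$ are satisfied. For $L_0^{(1)}=0$ this
condition is also sufficient. If all the relations (\ref{crit}) hold,
then $\Theta^-(\ve y)\,e^{\beta\Pi}\,\Theta^+(\ve x)$ is an exact
solution.}\\[2mm]
\indent
Indeed, $X_i=\ve x_i+O(\ve^2)$ and $Y_i=\ve y_i+O(\ve^2)$, so necessity
follows by taking the leading terms in c). For sufficiency take
$X_i=\ve x_i$, $Y_i=\ve y_i$, $D=L^{(0)}$ and $c^\pm=1$.

Consider Jimbo's choice (\ref{xJ}). All the quadratic relations hold,
but $S_{ij}(x)=(2-q_i-q_i^{-1})\,x_i^2x_j\neq0$ whenever $a_{ij}=-1$.
So for every $V$ and every $\mathfrak g\neq A_1^{(1)}$ his operator
extends to the second order and not to the third. For adjacent nodes,
with $b=(\al_i,\al_j)$, the coefficient of $\sa_i\sa_j$ in $\Theta_v$ is
$(X_iX_j-v^bX_jX_i)/(1-v^{2b})$. For commuting $X_i$, $b=-1$ and
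$v=q^{\pm1}$ this gives the constants $q/(1+q)$ and $1/(1+q)$ found
in~\cite{BD}.

\subsection{Canonical variables}

Let $\CM$ be the field of meromorphic functions of
$\pi\in\mathfrak h_{\mathbb C}$, and let
\begin{equation*}
 \CW=\bigoplus_{\gamma\in\Lambda}e^{-\beta(\gamma,\phi)}\CM,\qquad
 \xi(\pi)\,e^{-\beta(\gamma,\phi)}
 =e^{-\beta(\gamma,\phi)}\,\xi(\pi+i\hbar\beta\gamma).
\end{equation*}
The summand labelled by $\gamma$ consists of all elements of $\CW$ of
weight $\gamma$. So, if the entries of (\ref{L1}) lie in $\CW$, then
\begin{equation}\label{xy}
 x_i=e^{-\beta(\al_i,\phi)}\xi_i(\pi),\qquad
 y_i=e^{-\beta(\al_i,\phi)}\eta_i(\pi).
\end{equation}
Condition (\ref{lim}) forbids $\xi_i$ and $\eta_i$ to vanish
identically. We call (\ref{L1}) a {\em Toda term} if (\ref{xy}) holds
with nonzero $\xi_i,\eta_i\in\CM$. The higher order coefficients may be
taken from any algebra $A\supset\CW$.\\[2mm]
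{\bf Proposition 2}.\ {\em
{\em\bf i)} If $\mathfrak g$ is not of type $A_r^{(1)}$, then no Toda
term extends to a solution of order three.\\
{\em\bf ii)} Let $\mathfrak g=A_r^{(1)}$, $r\ge2$. For a Toda term with
$L_0^{(1)}=0$ the following are equivalent:
\begin{itemize}
\item it extends to a solution of order three;
\item it extends to an exact solution;
\item there is a sign $\tau=\pm1$ such that
\begin{equation}\label{chir}
 x_ix_{i+1}=q^{\tau}x_{i+1}x_i,\qquad y_iy_{i+1}=q^{-\tau}y_{i+1}y_i,
 \qquad i\in\mathbb Z/(r+1),
\end{equation}
and all other pairs among the $x_i,y_j$ commute.
\end{itemize}
Both signs occur. The sign determines $x_i,y_i$ up to central factors
and an automorphism of $\CW$ that fixes~$\CM$.\\
{\em\bf iii)} For $\mathfrak g=A_1^{(1)}$, a Toda term with
$L_0^{(1)}=0$ extends to an exact solution if and only if $[x_i,y_j]=0$
for all $i,j$.}\\[2mm]
\indent
The proof is in Section A.5. The Serre relations force an orientation on
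every edge of the Dynkin diagram, as in Sevostyanov's construction of
characters \cite{Se}. Relation (\ref{null}) and commutativity with the
$y_j$ then impose a balance condition at every node, which fails at an
end of the diagram. For instance, the Bullough--Dodd model
($A_2^{(2)}$) has no exact L--operator of this kind, although the
sinh--Gordon model ($A_1^{(1)}$) has one.

Part i) concerns the R--matrix (\ref{Jim}) and commuting lattice sites.
It makes no claim about other R--matrices or about non--ultralocal
discretizations.

For $\mathfrak g=A^{(1)}_{N-1}$, $N\ge3$, and $V=\mathbb C^N$, the sign
$\tau=-1$ is realized by the exact L--operator
\begin{equation}\label{LA}
 L(\la)=\sum_{k=0}^{N-1}\bigl(\ve\,e^{\beta\Pi}F\bigr)^k\,
 \bigl(e^{\beta\Pi}+\ve E\bigr),
\end{equation}
\begin{equation*}
 E=\la\sum_a e^{\beta(\phi_{a+1}-\phi_a)}e_{a,a+1},\qquad
 F=\la^{-1}\sum_a e^{\beta(\phi_{a+1}-\phi_a)}e_{a+1,a},
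\end{equation*}
which clearly satisfies (\ref{lim}). Up to a scalar factor, (\ref{LA})
is a light--cone product of the form $(L^-)^{-1}L^+$ used in \cite{KR},
written in the variables of \cite{BD}. We verify it in Section A.6.
Thus existence in type A goes back to \cite{KR,RT,MT}. The new content
of Proposition~2 is the completeness of the list and the non--existence
in all other types.

\subsection{One auxiliary pair}

Add at each site one pair $\phi_*,\pi_*$ which commutes with $\phi,\pi$
and obeys $[\pi_*,\phi_*]=-i\hbar$. Choose $\omega_j\in\mathfrak h$ with
$(\omega_j,\al_i)=\delta_{ij}$ for $i,j\ge1$, and let $\omega_0=0$. By
(\ref{null}), the operators
\begin{equation*}
 Q_i=(\al_i,\phi)+\delta_{i0}\,\phi_*,\qquad
 P_j=(\omega_j,\pi)+n_j\pi_*
\end{equation*}
satisfy $[P_j,Q_i]=-i\hbar\,\delta_{ij}$ for all $i,j=0,\dots,r$. Put
\begin{equation}\label{xyaux}
 x_i=\exp\Bigl(-\beta Q_i-\beta\sum_{j>i}(\al_i,\al_j)P_j\Bigr),\quad
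 y_i=\exp\Bigl(-\beta Q_i-\beta\sum_{j<i}(\al_i,\al_j)P_j\Bigr).
\end{equation}
Let $\exp_v(t)=\sum_{k\geq0}t^k/\bigl((1)_v\cdots(k)_v\bigr)$, where
$(k)_v=1+v+\dots+v^{k-1}$.\\[2mm]
{\bf Proposition 3}.\ {\em
For every $\mathfrak g$ and $V$, the matrix
\begin{equation}\label{Laux}
 L(\la)=\prod_{i=0}^r\exp_{q_i^{-2}}\bigl(\ve\la^{-1}y_if_i\bigr)\;
 e^{\beta\Pi}\;\prod_{i=0}^r\exp_{q_i^{2}}\bigl(\ve\la\,x_ie_i\bigr),
\end{equation}
with factors ordered from left to right by increasing $i$, is an exact
solution of (\ref{RLL}). It is a polynomial in $\ve$ and
$\la^{\pm1}$.}\\[2mm]
\indent
The proof is in Section A.6. Each of the two products is a group--like
element of Berenstein \cite{Be}. Classically, such products parametrize
Coxeter double Bruhat cells \cite{HKKR,Wi}. What is added here is their
realization with the Toda fields and a single extra pair. By
Proposition~2, this pair cannot be omitted outside type $A_r^{(1)}$.

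With the scaling $\phi_*=\ell^{1/2}\phi_*(x)$,
$\pi_*=\ell^{1/2}\pi_*(x)$, the operator (\ref{Laux}) satisfies
(\ref{lim}) with the matrix (\ref{U}). With the scaling
$\phi_*=\phi_*(x)$, $\pi_*=\ell\,\pi_*(x)$, one gets (\ref{U}) with
$(\al_0,\phi)$ replaced by $Q_0$. Then $\phi_*$ enters like the
additional field of the conformal affine Toda model \cite{BB}. Both
statements refer to the classical continuous limit.

\section{Reduction to non--affine case}

Let $\mathfrak g$ be the untwisted affinization of a simple Lie algebra.
A U--matrix with spectral parameter for the Toda model of the simple
algebra is obtained by deleting $f_0$ from (\ref{U}), see
\cite[Section 3]{BD}. Deleting $e_0$ as well leaves a matrix from which
$\la$ can be removed by conjugation.\\[2mm]
{\bf Proposition 4}.\ {\em
{\em\bf i)} Proposition 2 remains true if $\eta_0=0$ in the definition
of a Toda term. The operators (\ref{LA}) and (\ref{Laux}) remain exact
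when the terms containing $f_0$ are deleted (in (\ref{LA}),
$f_0=e_{1,N}$).\\
{\em\bf ii)} For every simple Lie algebra, (\ref{Laux}) with
$x_0=y_0=0$ and $P_j=(\omega_j,\pi)$ is an exact solution with entries
in~$\CW$.}\\[2mm]
\indent
Thus, for a simple Lie algebra not of type A, the auxiliary pair is
needed only if one wishes to keep the spectral parameter in this way.
The proof is in Section A.7.

\appendix
\section{Appendix}
\subsection{The module and the R--matrix}

Let $C$ act on $V_\nu\ot V_\sigma$ as $q^{(\nu,\sigma)}$. If
$M\in\End V$ has weight $\gamma$, then $C(M\ot1)C^{-1}=M\ot K_\gamma$
and $C(1\ot M)C^{-1}=K_\gamma\ot M$. Put $\kappa_i=q_i^{-1}-q_i$.\\[2mm]
{\bf Lemma 1}.\ {\em
{\em\bf i)} All $e_i,f_i$ are nonzero, and $K_\gamma^2\neq1$ for
$0\neq\gamma\in\Lambda$.\\
{\em\bf ii)} A matrix that commutes with all $e_i$, or with all $f_i$,
is scalar.\\
{\em\bf iii)} After multiplying $R$ by a constant,
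\begin{equation}\label{Rexp}
 \tilde R(z):=CR(z)=1+z\Bigl({\rm const}+\sum_i\kappa_i\,e_i\ot f_i\Bigr)
 +O(z^2).
\end{equation}
The highest coefficient of $R(z)$ is a nonzero multiple of $C$.}\\[2mm]
{\bf Proof.}
i) If $e_i$ or $f_i$ vanishes, then $K_i^2=1$, so all weights are
orthogonal to $\al_i$. Then $e_j=f_j=0$ for $j=i$ and for all neighbours
$j$ of $i$. The diagram is connected, so $\dim V=1$, which is excluded.
Hence every $\al_i$ is a difference of two weights. Since
$(\gamma,\al_i)$ is a nonzero integer for some $i$, we get
$K_\gamma^2\ne1$.

ii) The module $V$ remains irreducible for the subalgebra generated by
all $e_i,K_i^{\pm1}$ \cite{Bo}. By the Chevalley involution the same is
true for $f_i,K_i^{\pm1}$. It suffices to consider a matrix $M$ of
definite weight. If the weight is nonzero, then $M$ is nilpotent and its
kernel is a nonzero submodule, so $M=0$. If the weight is zero, an
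eigenspace of $M$ is a submodule.

iii) Equations (\ref{Jim}) read
\begin{align*}
 \tilde R\,(z\,e_i\ot K_i^{-1}+1\ot e_i)&=(z\,e_i\ot K_i+1\ot e_i)\,\tilde R,\\
 \tilde R\,(f_i\ot1+z\,K_i\ot f_i)&=(f_i\ot1+z\,K_i^{-1}\ot f_i)\,\tilde R .
\end{align*}
So $\tilde R(0)$ commutes with all $1\ot e_i$ and $f_i\ot1$, and it is
scalar by ii). Normalize it to $1$. The next coefficient $\tilde R'(0)$
obeys
\begin{equation*}
 [\tilde R'(0),1\ot e_i]=e_i\ot(K_i-K_i^{-1}),\qquad
 [\tilde R'(0),f_i\ot1]=(K_i^{-1}-K_i)\ot f_i .
\end{equation*}
The matrix $\sum_j\kappa_je_j\ot f_j$ solves these equations, and by ii)
the solution is unique up to a scalar summand. Finally, if $R_p$ is the
highest coefficient of $R$, then (\ref{Jim}) shows that $R_pC^{-1}$
commutes with all $e_i\ot1$ and $1\ot f_i$. \qed

\subsection{Proof of Proposition 1. Factorization}

Any $L\equiv L^{(0)}\bmod\ve$ over $A_n$ has a unique factorization
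\begin{equation*}
 L(\la)=G^-(\la)\,D\,G^+(\la).
\end{equation*}
Here $D$ is independent of $\la$, $G^\pm\equiv1\bmod\ve$, and $G^+-1$
and $G^--1$ contain only positive and only negative powers of $\la$,
respectively. This follows by induction on the order in $\ve$, because
$L^{(0)}$ is invertible. Put $B^-=G^-D$ and $B^+=DG^+$.\\[2mm]
{\bf Lemma 2}.\ {\em
$L$ satisfies (\ref{RLL}) if and only if $B^+$ and $B^-$ satisfy
(\ref{RLL}) and all coefficients of the entries of $G^+$ commute with
all those of~$G^-$.}\\[2mm]
{\bf Proof.}
For a matrix $M$ write $M_{12}=M_1(\la)M_2(\mu)$,
$M_{21}=M_2(\mu)M_1(\la)$ and $\rho(M)=RM_{12}-M_{21}R$. Put
$Z=[G_1^+(\la),G_2^-(\mu)]$ and $Z'=[G_2^+(\mu),G_1^-(\la)]$. Then
\begin{align*}
 L_{12}&=B^-_{12}D_{12}^{-1}B^+_{12}+B_1^-\,Z\,B_2^+,\\
 L_{21}&=B^-_{21}D_{21}^{-1}B^+_{21}+B_2^-\,Z'\,B_1^+ ,
\end{align*}
and therefore
\begin{equation}\label{rho}
\begin{aligned}
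 \rho(L)={}&\rho(B^-)D_{12}^{-1}B^+_{12}
 -B^-_{21}D_{21}^{-1}\rho(D)D_{12}^{-1}B^+_{12}
 +B^-_{21}D_{21}^{-1}\rho(B^+)\\
 &+RB_1^-ZB_2^+-B_2^-Z'B_1^+R .
\end{aligned}
\end{equation}
The part of $\rho(B^\pm)$ of total degree zero in $\la,\mu$ is
$\rho(D)$. Hence (\ref{rho}) proves the ``if'' part.

We prove the converse by induction on $n$, the case $n=0$ being trivial.
By the induction hypothesis, $Z$, $Z'$, $\rho(B^\pm)$ and $\rho(D)$ are
divisible by $\ve^n$. In the factors multiplying them in (\ref{rho}) we
may thus replace $B^\pm$ by $D$. This gives
\begin{equation}\label{lin}
 \rho(B^-)-\rho(D)+\rho(B^+)+RD_1ZD_2=D_2Z'D_1R .
\end{equation}
Suppose that $Z'\neq0$. Choose a monomial $\la^a\mu^b$ occurring in $Z'$
with minimal $a$. Then $a<0<b$. As $R$ is a polynomial in $\la/\mu$ with
invertible constant term, $\la^a\mu^b$ occurs on the right of
(\ref{lin}). It does not occur on the left: $\rho(B^-)$ contains no
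positive powers of $\mu$, and the other terms contain no negative powers
of $\la$. So $Z'=0$. This is the asserted commutativity, and it implies
$Z=0$.

The part of (\ref{lin}) of total degree zero now gives $\rho(D)=0$. The
parts of positive and of negative total degree then give $\rho(B^+)=0$
and $\rho(B^-)=0$. \qed

\subsection{Proof of Proposition 1. Sufficiency}

Write $\Delta(e_i)$ or $\Delta(f_i)$ as $\sa_i+\ssb_i$, with the two
summands in the order displayed after (\ref{Jim}). Then
\begin{equation}\label{ab}
 \ssb_i\sa_j=v^{(\al_i,\al_j)}\sa_j\ssb_i,
\end{equation}
where $v=q$ for the $e_i$ and $v=q^{-1}$ for the $f_i$. The defining
property of the form on $\mathbf f$ says that
$\sum_s\delta_v(s)\ot s^*=\sum_{s,t}s\ot t\ot s^*t^*$. Together with
(\ref{ab}), this yields
\begin{equation}\label{grp}
 \Theta_v(\sa;X)\,\Theta_v(\ssb;X)=\Theta_v(\sa+\ssb;X).
\end{equation}
Moving $D_2$ to the left, respectively $D_1$ to the right, by means of
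b), we find
\begin{equation}\label{move}
\begin{aligned}
 (D\Theta^+)_{12}&=D_{12}\,\Theta_q(\sa;X)\,\Theta_q(\ssb;X)
 =D_{12}\,\Theta_q(\Delta(e);X),\\
 (\Theta^-D)_{12}&=\Theta_{1/q}(\sa;Y)\,\Theta_{1/q}(\ssb;Y)\,D_{12}
 =\Theta_{1/q}(\Delta(f);Y)\,D_{12}.
\end{aligned}
\end{equation}
The products in the opposite order are given by the same formulae with
$\Delta'$ in place of $\Delta$. By (\ref{Jim}) and a), both $D\Theta^+$
and $\Theta^-D$ satisfy (\ref{RLL}). Since $[X_i,Y_j]=0$, Lemma~2 shows
that $\Theta^-D\Theta^+$ does too. By d), the factors $c^\pm$ do not
affect (\ref{RLL}).

\subsection{Proof of Proposition 1. Necessity}

Let $L$ be a solution of order $n$. By Lemma~2, $B^+=DG$ satisfies
(\ref{RLL}), where we abbreviate $G=G^+=1+\la g+O(\la^2)$.

\smallskip\noindent{\bf Step 1: the matrix $D$.}
We have $R(z)D_{12}=D_{21}R(z)$. By Lemma~1, the extreme coefficients in
$z$ give $D_{21}=C^{-1}D_{12}C=CD_{12}C^{-1}$. So $C^2$ commutes with
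$D_{12}$. In terms of the blocks $D_{\nu\nu'}:V_{\nu'}\to V_\nu$ this
implies
\begin{equation*}
 \bigl(q^{2(\nu,\sigma)}-q^{2(\nu',\sigma)}\bigr)
 (D_{\nu\nu'})_1(D_{\sigma\sigma})_2=0
\end{equation*}
for every weight $\sigma$. The block $D_{\sigma\sigma}$ is invertible,
because it is so modulo $\ve$. Since $K^2_{\nu-\nu'}\ne1$ for
$\nu\neq\nu'$, the matrix $D$ preserves the weight spaces. Then $D_{12}$
commutes with $C$, and so $D_{12}=D_{21}$. This proves a).

\smallskip\noindent{\bf Step 2: weights.}
The coefficient of $\la^0$ in (\ref{RLL}) for $B^+$ is
$C^{-1}D_1B^+_2=B^+_2D_1C^{-1}$. Therefore
\begin{equation}\label{wt}
 D_1G_2D_1^{-1}=CG_2C^{-1},
\end{equation}
and the same holds with the two spaces exchanged. Using this and a), we
rewrite (\ref{RLL}) for $B^+$ as
\begin{equation}\label{RGG}
 \tilde R(\la/\mu)\,\bigl(C^{-1}G_1(\la)C\bigr)\,G_2(\mu)
 =G_2(\mu)\,\bigl(CG_1(\la)C^{-1}\bigr)\,\tilde R(\la/\mu).
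\end{equation}

\smallskip\noindent{\bf Step 3: the first coefficient.}
Put $T=\sum_i\kappa_ie_i\ot f_i$. By (\ref{Rexp}), the coefficient of
$\la^1$ in (\ref{RGG}) is
\begin{equation*}
 \bigl(\mu^{-1}T+C^{-1}g_1C\bigr)G_2(\mu)
 =G_2(\mu)\bigl(\mu^{-1}T+Cg_1C^{-1}\bigr).
\end{equation*}
Let $\psi$ be a linear form on $\End V$ that vanishes on matrices of all
weights other than a given $\gamma\neq0$. Applying $\psi$ in the first
space, we get
\begin{equation*}
 \bigl(\mu^{-1}\psi(T)+K_\gamma^{-1}\psi(g)\bigr)G(\mu)
 =G(\mu)\bigl(\mu^{-1}\psi(T)+K_\gamma\psi(g)\bigr).
\end{equation*}
If $\psi$ vanishes on all the $e_i$, then $\psi(T)=0$. The constant term
gives $(K_\gamma-K_\gamma^{-1})\psi(g)=0$, so $\psi(g)=0$. Hence
$g=\sum_iX_ie_i+g_0$, where $X_i\in\ve A_n$ and $g_0$ has weight zero.
Now (\ref{wt}) gives $DX_iD^{-1}=K_iX_i$. The vectors $\al_i$ are
distinct, so taking $\gamma=\al_i$ and $\psi(e_i)=1$ we obtain
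\begin{equation}\label{int}
 u_i^-\,G(\mu)=G(\mu)\,u_i^+,\qquad
 u_i^\pm=\kappa_i\mu^{-1}f_i+K_i^{\pm1}X_i .
\end{equation}

\smallskip\noindent{\bf Step 4: the Serre relations.}
We use the primitivity of the Serre elements: for any $\sa_i,\ssb_i$
obeying (\ref{ab}) with $v=q^{\pm1}$, one has
$S_{ij}(\sa+\ssb)=S_{ij}(\sa)+S_{ij}(\ssb)$. This is the standard
computation of their coproduct, see \cite[Lemma 4.10]{Ja}. The two
summands of $u_i^\pm$ obey (\ref{ab}) with $v=q^{\mp1}$, and
$S_{ij}(f)=0$. Hence
\begin{equation*}
 S_{ij}(u^\pm)=K_\gamma^{\pm1}S_{ij}(X),\qquad
 \gamma=(1-a_{ij})\al_i+\al_j .
\end{equation*}
By (\ref{int}), $S_{ij}(u^-)G(\mu)=G(\mu)S_{ij}(u^+)$. The constant term
in $\mu$ is $(K_\gamma-K_\gamma^{-1})S_{ij}(X)=0$. Here $\gamma\neq0$,
because $(\gamma,\al_i)=d_i(2-a_{ij})>0$. So $S_{ij}(X)=0$.

\smallskip\noindent{\bf Step 5: the scalar factor.}
Let $\Theta=1+\la\sum_iX_ie_i+O(\la^2)$ be any series, congruent to $1$
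modulo $\ve$, such that $D\Theta$ satisfies (\ref{RLL}). By Section A.3
we may take $\Theta=\Theta^+(X)$. Then $\Theta$ also satisfies
(\ref{wt}) and (\ref{int}). So $M=G\Theta^{-1}=\sum_{k\ge0}\mu^kM_k$
commutes with all $u_i^-$, that is,
\begin{equation*}
 \kappa_i[f_i,M_{k+1}]=[M_k,K_i^{-1}X_i].
\end{equation*}
We have $M_0=1$. Suppose that $M_k=c_k\cdot1$ with $c_k\in A_n$. Taking
the trace gives $\tr(K_i^{-1})\,[c_k,X_i]=0$. Since $q$ is
transcendental, $\tr K_i^{-1}\neq0$. Thus $[c_k,X_i]=0$ and
$[f_i,M_{k+1}]=0$ for all $i$, and $M_{k+1}$ is scalar by Lemma~1. By
induction, $G^+=c^+\Theta^+(X)$, where the coefficients of $c^+$ commute
with all~$X_i$.

By (\ref{wt}), these coefficients commute with the entries of $D$ as
well. Relation (\ref{RLL}) for $c^+D\Theta^+$ now becomes
$[c^+(\la),c^+(\mu)]\,R\,(D\Theta^+)_{12}=0$. The matrix
$R\,(D\Theta^+)_{12}$ is an invertible power series in $\la/\mu$ and
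$\mu$. Hence the coefficients of $c^+$ commute with one another.

\smallskip\noindent{\bf Step 6: the factor $G^-$.}
Denote by $t$ the transposition in a weight basis. The matrices
$e_i'=f_i^t$, $f_i'=e_i^t$, with the same weight grading, define an
irreducible module for the parameter $q^{-1}$. Transposing (\ref{Jim})
shows that $z^pR(1/z)^t$, $p=\deg R$, is its R--matrix. The matrix
$B^-(1/\la)^t$ satisfies (\ref{RLL}) with this R--matrix over the
opposite algebra of $A_n$.

Apply Steps 2--4 to this solution. The polynomials $S_{ij}$ are
invariant under $q\to q^{-1}$ and, up to sign, under reversal of words.
So the coefficient of $\la^{-1}$ in $G^-$ equals $\sum_iY_if_i$ plus a
matrix of weight zero, where $DY_iD^{-1}=K_iY_i$ and $S_{ij}(Y)=0$. By
Section A.3, we may use the transpose of $\Theta^-(Y)$, with $\la$
inverted, as $\Theta$ in Step~5. This gives $G^-=c^-\Theta^-(Y)$. The
coefficients of $c^-$ commute with one another, with the $Y_i$, and with
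the entries of $D$.

\smallskip
The $X_i$, and hence the coefficients of $c^+$, lie in the algebra
generated by the coefficients of $G^+$. The same holds for $Y_i$, $c^-$
and $G^-$. Lemma~2 therefore supplies the remaining commutation
relations in c) and d). Uniqueness holds because $L$ determines $D$ and
$G^\pm$, and these determine $X_i,Y_i$ and then $c^\pm$. \qed

\subsection{Proof of Proposition 2}

We use only that all $x_i$ and $y_1,\dots,y_r$ are nonzero. Suppose that
the Toda term extends to a solution of order two. By the Corollary,
$[x_i,y_j]=0$ for all $i,j$.

Every nonzero element of $e^{-\beta(\gamma,\phi)}\CM$ is invertible in
$\CW$. Conjugation by it acts on $\CM$ as a shift of $\pi$ that depends
only on $\gamma$. Since $\al_1,\dots,\al_r$ generate $\Lambda$, an
element of $\CM$ that commutes with $y_1,\dots,y_r$, or with
$x_1,\dots,x_r$, is central in $\CW$. Consider
\begin{equation*}
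 t_{ij}=x_ix_jx_i^{-1}x_j^{-1},\qquad
 \zeta=x_0^{n_0}x_1^{n_1}\cdots x_r^{n_r}.
\end{equation*}
These elements have weight zero, the second one by (\ref{null}). So they
lie in $\CM$. They commute with all $y_k$, and therefore they are
central. Comparing $x_i\zeta$ with $\zeta x_i$, we obtain the balance
condition
\begin{equation}\label{bal}
 \prod_{j\neq i}t_{ij}^{\,n_j}=1,\qquad i=0,\dots,r .
\end{equation}
Next write $y_i=h_ix_i$ with $h_i\in\CM$. The relation $x_jy_i=y_ix_j$
gives $x_jh_i=t_{ij}h_ix_j$. Hence $y_iy_j=h_ih_jx_jx_i$, and so
\begin{equation}\label{yy}
 y_iy_j=t_{ij}^{-1}\,y_jy_i .
\end{equation}

If $a_{ij}=0$, the quadratic Serre relation gives $t_{ij}=1$. If
$a_{ij}=-1$, then
\begin{equation}\label{cub}
 S_{ij}(x)=(t_{ij}-q_i)(t_{ij}-q_i^{-1})\,x_jx_i^2 .
\end{equation}
Recall that $\CM$ is a field and $t_{ji}=t_{ij}^{-1}$. So, for a solution
of order three, the Corollary gives
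\begin{equation}\label{edge}
 t_{ij}=q^{\pm(\al_i,\al_j)}\qquad\text{whenever }a_{ij}=-1
 \text{ or }a_{ji}=-1 .
\end{equation}

{\bf i)} An affine Dynkin diagram other than $A_r^{(1)}$ is a tree, and
(\ref{edge}) applies to each of its edges. Let $i$ be an end node and
$j$ its only neighbour. Then (\ref{bal}) reads $t_{ij}^{n_j}=1$. This
contradicts (\ref{edge}), because $q$ is not a root of unity.

{\bf ii)} Here all $n_j=1$. For a solution of order three, (\ref{edge})
gives $t_{i,i+1}=q^{\tau_i}$ with $\tau_i=\pm1$, and (\ref{bal}) gives
$\tau_i=\tau_{i-1}$. Together with (\ref{yy}), this proves the third
condition. That condition implies all the relations (\ref{crit}), by
(\ref{cub}) and its analogue for the $y_i$. So it implies the existence
of an exact solution, which in particular is a solution of order three.

To realize $\tau=-1$, choose $\epsilon_a\in\mathfrak h$ with
$(\epsilon_b,\al_a)=\delta_{ab}-\delta_{b,a+1}$, and put
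\begin{equation}\label{xyA}
 x_a=e^{-\beta(\epsilon_a,\pi)}e^{-\beta(\al_a,\phi)},\qquad
 y_a=e^{\beta(\epsilon_{a+1},\pi)}e^{-\beta(\al_a,\phi)} .
\end{equation}
Then $x_ax_b=q^{\delta_{a,b+1}-\delta_{b,a+1}}x_bx_a$. Also
$[x_a,y_b]=0$, because $(\epsilon_a,\al_b)=-(\epsilon_{b+1},\al_a)$. The
relations among the $y_a$ follow from (\ref{yy}). Exchanging $x_a$ and
$y_a$ gives $\tau=1$.

Now let $x_i,y_i$ and $x_i',y_i'$ have the same sign $\tau$. The ordered
Laurent monomials in $x_1,\dots,x_r$ form a basis of $\CW$ over $\CM$,
and their multiplication table depends only on $\tau$. So an
automorphism of $\CW$ fixing $\CM$ maps $x_i'$ to $x_i$ for all $i\ge1$.
After it is applied, $x_0'x_0^{-1}$ and $y_j'y_j^{-1}$ lie in $\CM$ and
commute with $x_1,\dots,x_r$. They are therefore central.

{\bf iii)} Necessity is part of the Corollary. If $[x_i,y_j]=0$, then
(\ref{bal}) gives $t_{01}=1$, and (\ref{yy}) shows that all four elements
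commute. The Serre relations with $a_{ij}=-2$ hold for commuting
elements, so the Corollary applies. \qed

\subsection{Proof of Proposition 3 and of formula (\ref{LA})}

In this section $D=e^{\beta\Pi}$. The elements (\ref{xyaux}) have weight
$\al_i$. From $[P_j,Q_i]=-i\hbar\delta_{ij}$ we get $[x_i,y_j]=0$ for all
$i,j$, and
\begin{equation*}
 x_ix_j=q^{-(\al_i,\al_j)}x_jx_i,\qquad
 y_iy_j=q^{(\al_i,\al_j)}y_jy_i\qquad(i<j).
\end{equation*}
Let $\Delta(e_i)=\sa_i+\ssb_i$ as in Section A.3. By (\ref{ab}),
$x_i\ssb_i$ commutes with $x_j\sa_j$ for $i<j$. Also
$\ssb_i\sa_i=q_i^2\sa_i\ssb_i$. By the $q$--binomial theorem,
$\exp_v(\sa)\exp_v(\ssb)=\exp_v(\sa+\ssb)$ if $\ssb\sa=v\sa\ssb$.
Therefore
\begin{equation*}
 \prod_i\exp_{q_i^2}(\ve x_i\sa_i)\,\prod_i\exp_{q_i^2}(\ve x_i\ssb_i)
 =\prod_i\exp_{q_i^2}\bigl(\ve x_i\Delta(e_i)\bigr).
\end{equation*}
The same argument with $q$ replaced by $q^{-1}$ applies to $y_i$ and
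$f_i$. These two identities take the place of (\ref{grp}) in
(\ref{move}), and Lemma~2 shows that (\ref{Laux}) satisfies (\ref{RLL}).
It is polynomial because $e_i,f_i$ are nilpotent. \qed

\smallskip
For (\ref{LA}), take the elements (\ref{xyA}) with $\epsilon_a$ the
standard basis of $\mathbb R^N$. Put $\mathcal X=\ve\la\sum_ax_ae_a$ and
$\mathcal Y=\ve\la^{-1}\sum_ay_af_a$. Then (\ref{LA}) equals
\begin{equation*}
 (1-\mathcal Y^N)\,(1-\mathcal Y)^{-1}D\,(1+\mathcal X).
\end{equation*}
By (\ref{chir}), the cyclic products of the $y_a$ that form the diagonal
of $\mathcal Y^N$ all coincide. So $\mathcal Y^N$ is a scalar, and it is
central in $\CW$. By Lemma~2 it remains to treat $D(1+\mathcal X)$ and
$H=(1-\mathcal Y)^{-1}D$. With the notation of Section A.3 for $e_a$ and
$f_a$, respectively,
\begin{align*}
 \bigl(D(1+\mathcal X)\bigr)_{12}&=D_{12}\Bigl(1+\ve\sum_ax_a\Delta(e_a)
 +\ve^2\sum_{a,b}x_ax_b\,\sa_a\ssb_b\Bigr),\\
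 H_{12}^{-1}&=D_{12}^{-1}\Bigl(1-\ve\sum_ay_a\Delta(f_a)
 +\ve^2\sum_{a,b}y_ay_b\,\ssb_a\sa_b\Bigr).
\end{align*}
In $\mathbb C^N$ we have $e_ae_b=0$ unless $b=a+1$, and $f_af_b=0$ unless
$a=b+1$. Hence in the first line the terms with $a=b$ and the pairs of
terms with non--adjacent $a,b$ are multiples of
$\Delta(e_a)\Delta(e_b)$. In the second line they are multiples of
$\Delta(f_a)\Delta(f_b)$. By (\ref{chir}) with $\tau=-1$, the adjacent
pairs combine into
\begin{align*}
 x_{a+1}x_a(\sa_{a+1}\ssb_a+q^{-1}\sa_a\ssb_{a+1})
 &=x_{a+1}x_a\,\Delta(e_{a+1})\Delta(e_a),\\
 y_ay_{a+1}(\ssb_a\sa_{a+1}+q^{-1}\ssb_{a+1}\sa_a)
 &=y_ay_{a+1}\,\Delta(f_a)\Delta(f_{a+1}).
\end{align*}
Thus both brackets are polynomials in the coproducts, and (\ref{RLL})
follows from~(\ref{Jim}). \qed

\subsection{Proof of Proposition 4}

{\bf i)} The derivation of (\ref{bal})--(\ref{edge}) in Section A.5 does
not use $y_0\neq0$. All the commutation relations used in Sections A.5
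and A.6 remain true when $y_0$ is replaced by zero. In (\ref{LA}) one
then has $\mathcal Y^N=0$.

{\bf ii)} For $i,j\ge1$, the operators $Q_i=(\al_i,\phi)$ and
$P_j=(\omega_j,\pi)$ are canonically conjugate, and $P_0=0$. So
$x_i,y_i$ with $i\ge1$ lie in $\CW$ and obey the relations of
Section A.6. The proof of Proposition~3 applies without the factors
labelled by $0$. \qed

\end{document}
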